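\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\ta}{\bm{\tau}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mb}{\bar{\mathbf{m}}}
\newcommand{\ex}[2]{\langle #1|#2|#1\rangle}
\begin{document}

\title{Asymptotically exact magnetic phase diagram of the infinite-dimensional Hubbard model at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic phase diagram of the Hubbard model on the infinite-dimensional hypercubic lattice is determined for large $U$, low temperature and small doping, by matching upper and lower bounds on the free energy. No ordering pattern is assumed. The equilibrium state is asymptotically a mixture of the half-filled insulator and a saturated ferromagnetic metal, and the weight of incommensurate order tends to zero. The metal fills the lattice at the doping $\delta_F=2\varphi\sqrt{\ln(1/\varphi)}$, where $-\varphi$ is the Weiss free energy of the insulator in units of the rescaled hopping. At zero temperature $\delta_F\simeq\sqrt{\ln U}/U$.
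\end{abstract}
\maketitle

\paragraph*{Introduction.}
A doped Mott insulator has two opposing magnetic tendencies. Superexchange favors antiparallel spins, while holes move most easily through parallel ones~\cite{nagaoka}. The system may compromise by forming an incommensurate spin-density wave, a canted state or a paramagnet, or it may divide into two phases. Here this competition is decided for the infinite-dimensional hypercubic lattice~\cite{mv} at strong coupling and small doping. The result is then compared with existing simulations.

Freericks and Jarrell~\cite{fj} studied this model by quantum Monte Carlo for $U\le7t^*$. They found that doping turns the N\'eel instability into an incommensurate one, and described incommensurate magnetism as ubiquitous. Its fate at larger $U$ remained undetermined. Their strong-coupling approximations were uncontrolled, and a ferromagnetic solution was discarded as pathological. Van Dongen~\cite{vd} found phase separation at weak coupling. Later calculations with the noncrossing approximation~\cite{opk}, the numerical renormalization group~\cite{zpb} and continuous-time Monte Carlo~\cite{knk} found a ferromagnet at very large $U$. The last of these attributed it to the tail of the density of states. Zitzler, Pruschke and Bulla~\cite{zpb} listed three ways in which this ferromagnet could meet the antiferromagnet near half filling as $U\to\infty$: directly, across a paramagnetic strip, or through an intermediate phase such as a ferrimagnet. They left the choice open.

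Separation into an antiferromagnet and a ferromagnet was proposed on variational grounds by Visscher~\cite{visscher} and by Emery, Kivelson and Lin~\cite{ekl}. Carlson {\it et al.}~\cite{carlson} obtained phase separation in a $1/d$ expansion of the $t$-$J$ model. They describe their results as incomplete for $J/t\sim d^{-1/2}$, which is the case here. Rigorous results at strong coupling include Nagaoka's theorem for one hole~\cite{nagaoka} and a recently announced proof of N\'eel order at half filling~\cite{ms}. The new ingredient below is a lower bound on the free energy of {\it every} state, at positive hole density and temperature, that is precise enough to locate the phase boundary.

\paragraph*{Formalism.}
The lattice is $\Lambda=(\mathbb Z/\ell\mathbb Z)^d$, with $\ell\ge4$ even. All estimates are uniform in $\ell$. Set $t^*=1$, and let $\ep_{ij}=1/(2\sqrt d)$ for nearest neighbors and $\ep_{ij}=0$ otherwise. Up to a constant and a sign change on one sublattice, the Hamiltonian of Ref.~\cite{fj} is
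\begin{equation}
H=\sum_{ij\sigma}\ep_{ij}c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i n^d_i+\lambda\sum_i(1-n_i),\qquad \lambda=\mu+U/2 .
\end{equation}
Here $n_i^d$ and $n_i^h$ project on doubly occupied and empty sites, and $D_i=n_i^d+n_i^h$. The corresponding densities are $\delta_d$ and $\delta_h$, and the doping is $\delta=\delta_h-\delta_d$. By particle-hole symmetry it suffices to take $\lambda\le U/2$ and $\delta\ge0$. The vector $\sg_i$ is twice the spin. A state with entropy $S$ has the free energy $F=(\langle H\rangle-TS)/|\Lambda|$. Equilibrium states attain the minimum $\Omega$ of $F$.

The limit $d\to\infty$ is taken first, at fixed $U$, $T$ and $\lambda$, along any subsequence on which the averages involved converge. Terms that vanish in this limit are dropped. The spectrum of $\ep$ then has the density $\rho(y)=e^{-y^2}/\sqrt\pi$. Two energy scales compete:
\begin{align}
g(\lambda)&=\int_\lambda^\infty(y-\lambda)\rho(y)\,dy\simeq\frac{e^{-\lambda^2}}{4\sqrt\pi\,\lambda^2},\\
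\varphi&=\max_{0\le m\le1}\Big[\frac{T_N}{2}(1+m^2)+Ts(m)\Big],\qquad T_N=\frac1{2U}.
\end{align}
Here $s(m)$ is the entropy of the probabilities $(1\pm m)/2$. The maximum is attained only at $m_0$, the largest root of $m=\tanh(T_Nm/T)$. We will use $\varphi\ge\max(T_N,T\ln2)$, and $g(\lambda+u/\lambda)\simeq e^{-2u}g(\lambda)$ for $\lambda\to\infty$.

{\it Reduction to factorized states.}
A site observable is an operator on one site that commutes with $n_i$. A random $n$-cube is the set of points $i+\sum_{k\in I}u_k$, $I\subset\{1,\dots,n\}$, where the site $i$ and the unit lattice vectors $u_k$ are independent and uniform. Consider an ensemble of states labeled by a classical record, and let $\langle\cdot\rangle$ be the expectation for a given record. For site observables of norm at most one on the vertices of a cube, form the largest value of $|\langle\prod O_j\rangle-\prod\langle O_j\rangle|$. The ensemble is called {\it factorized} if, for every $n$, the mean of this quantity over records and random $n$-cubes vanishes as $d\to\infty$.

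\medskip\noindent{\bf Lemma 1.} {\it Every state can be replaced by a factorized ensemble whose mean free energy is no larger and whose mean $\delta_h$, $\delta_d$ and $\langle\sg_i\cdot\sg_j\rangle$ are the same, up to terms that vanish as $d\to\infty$.}

\medskip\noindent{\it Proof.} We use the known device of conditioning on a few random sites~\cite{pinning}. Put $M=\lfloor\ln d\rfloor$ and $\gamma=M^{-2}$. In one round, each site is selected with probability $\gamma$. On a selected site, the charge and one randomly chosen component $\sigma_i^a$ are measured. All choices and outcomes are recorded.

Up to $M$ rounds preserve $\delta_h$ and $\delta_d$, and change the kinetic energy per site and the spin correlations by $O(1/M)$. The measurements do not lower the entropy of the averaged state. Conditioning on the record lowers the mean entropy by at most the entropy of the record, which is $O(M^{-1}\ln M)$ per site. It remains to choose the number of rounds.

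Let $o_i$ be the vector of expectations of $(\sg_i,n_i^h,n_i^d)$, and let $V_k\le1$ be the mean of $|o_i|^2$ after $k$ rounds. If $i$ is not selected in the next round, the change $o_i'-o_i$ has conditional mean zero. Let $I_k$ be its mean square in that case. Then $V_{k+1}\ge(1-\gamma)(V_k+I_k)$, so $I_k=O(1/M)$ for some $k<M$. Stop after these $k$ rounds.

Fix a nonempty set of vertices of the $n$-cube and one of the five observables at each. Let $R_j$ be that observable minus its expectation. It suffices to show that $|\langle\prod R_j\rangle|$ vanishes in the mean. By symmetry the base point $i$ can be taken to be one of these vertices. Cubes with a repeated axis have probability $O(1/d)$ and can be ignored. For a cube $c$ based at $i$, put $Y_c=\pm\prod_{j\ne i}R_j$, with the sign that makes $\langle R_iY_c\rangle\ge0$.

Imagine one more round, in which $i$ is not selected. Let $J_c$ be the indicator that this round measures every factor of $Y_c$, divided by the probability of that event. The average $\hat Y$ of $J_cY_c$ over $c$ is then a known number. The mean of $\langle R_i\rangle'\hat Y$ over this round equals the average of $\langle R_iY_c\rangle$ over $c$. The variables $J_c$ and $J_{c'}$ are independent unless the cubes share an axis, which has probability $O(1/d)$. Hence the mean of $\hat Y^2$ is at most $C_n[1+(3/\gamma)^{2^n}/d]$, which stays bounded. Since $|\langle R_i\rangle'|\le|o_i'-o_i|$, the Schwarz inequality bounds the required mean by $O(\sqrt{I_k})\to0$. $\square$

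\medskip
From now on the ensemble is factorized, and $\av$ denotes the average over sites and records. Put $\mm_i=\langle\sg_i\rangle$ and $\mathbf r_i=\sg_i-\mm_i$. Let $\mb_i$ be the average of $\mm_j$ over the neighbors of $i$.

{\it The hole amplitude.}
The operator $h_{i\sigma}=c^\dagger_{i\sigma}(1-n_{i,-\sigma})$ fills a hole. Let the unit vector $\psi$ purify the ensemble, and define
\begin{equation}
\Phi_{i\sigma}=|\Lambda|^{-1/2}h_{i\sigma}\psi .
\end{equation}
Functions of $\ep$ act on the index $i$, and the transposed Pauli matrices $\tau^a$ act on the index $\sigma$. A site quantity written without its index, such as $\sg$, $D$ or $\mm$, acts on the component $i$ through its value at $i$. The hopping and chemical-potential energy of the holes, per site, is
\begin{equation}
E_h(\lambda)=\lambda\delta_h-\ex{\Phi}{\ep}.
\end{equation}
Since $h^\dagger_{i\sigma}h_{i\sigma'}=\delta_{\sigma\sigma'}n_i^h$, we have
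\begin{equation}
\|\Phi\|^2=2\delta_h,\qquad \ex{\Phi}{\mb\cdot\ta}=0 .
\label{unpol}
\end{equation}
The filled site carries the spin $\sigma$, so $\sigma^a\Phi=\tau^a\Phi$. Thus $P\Phi=\Phi$ for the projector
\begin{equation}
P=\tfrac14(1-D+\sg\cdot\ta).
\end{equation}
This is a form of the singlet constraint of the spin-dopon description~\cite{rw}. Finally, $\sum_\sigma\{h_{i\sigma},h^\dagger_{j\sigma}\}=\delta_{ij}(1+n_i^h)$ gives, for every positive matrix $A_{ij}$, the Pauli bound
\begin{equation}
\ex{\Phi}{A}\le\av A_{ii}(1+\langle n_i^h\rangle)\le2\av A_{ii}.
\label{pauli}
\end{equation}

{\it The tail of the band.}
Let $\lambda$ be large. Let $\Pi$ be the spectral projector on $\ep>\lambda/10$, and let $\ep'$ be the part of $\ep$ with $|\ep|\le\lambda/10$. The diagonal of $\ep'$ vanishes, because $\ep'$ is an odd function of $\ep$ and the lattice is bipartite. We write $O(\lambda^{-\infty})$ for a quantity that is $O(\lambda^{-n})$ for every $n$. The signs $\approx$, $\lesssim$ and $\gtrsim$ hide an additive error $O(\lambda^{-\infty})(\delta_h+g)$, where $g=g(\lambda)$. The next lemma says that a hole in the tail sees only the mean spins.

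\medskip\noindent{\bf Lemma 2.} {\it Let $1\le k\le3$. Let each of $Y_1,\dots,Y_k$ be a product of a bounded number of factors, each of which is $\ep'$ or a bounded site-diagonal $2\times2$ matrix of numbers. Let $W$ be the operator $\Pi r^{a_1}Y_1\cdots r^{a_k}Y_k\Pi$, with all terms removed in which two $r$'s sit on the same site. Then $\|W\Phi\|^2\approx0$. Also $\|D\Pi\Phi\|^2\approx0$.}

\medskip\noindent{\it Proof.} (i) {\it Rows are small.} A site at distance $n$ from a given origin has at most $2n$ neighbors closer to the origin and at most $2d$ farther away. The Schur test therefore gives $\|\ep u\|\le2\sqrt{n+1}\,\|u\|$ for $u$ supported within distance $n$. All spectral moments of such a unit vector are then bounded, so $\|\Pi u\|$ and $\|(\ep-\ep')u\|$ are $O(\lambda^{-\infty})$. Now apply a product of the allowed factors to a vector on one site, and replace each $\ep'$ by $\ep$ in turn. It follows that every row of $Y\Pi$ has norm at most $\eta=O(\lambda^{-\infty})$, for any such product $Y$.

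(ii) {\it The spins can be made classical.} Give each site one of $k$ colors at random, and let $r_c$ be $r^{a_c}$ restricted to color $c$. Then $W$ is $k^k$ times the average of $\Pi r_1Y_1\cdots r_kY_k\Pi$ over colorings, so we may fix a coloring. Quantize the spins of color $c$ along the axis $a_c$, with the two states labeled $\alpha=\pm$. Then $\Phi=\Phi^++\Phi^-$, where $\Phi_i^\alpha$ is a unit spinor times $|\Lambda|^{-1/2}h_{i\alpha}\psi$.

Fix $\alpha$ and put $\xi_i=\alpha(1-2n_{i,-\alpha})$. These variables commute with each other and with all $h_{j\alpha}$. For given $\xi$, each $h_{j\alpha}$ is either zero or a canonical fermion operator, as in the Falicov-Kimball model. Hence, with $\tr=|\Lambda|^{-1}\Tr$,
\begin{equation}
\ex{\Phi^\alpha}{A(\xi)}\le\av\langle\tr A(\xi)\rangle
\label{cpauli}
\end{equation}
for any positive matrix $A$ that depends on $\xi$.

If a matrix $B(\xi)$ has rows of norm at most $\eta$, each component of $B\Phi^\alpha$ is obtained from $|\Lambda|^{-1/2}\psi$ by an operator of norm at most $\eta$. Moreover, $D_ih_{i\alpha}=0$, and $D_i$ commutes with $\xi$ and with the other $h_{j\alpha}$. Therefore $\|DB\Phi^\alpha\|^2\le2\eta^2(\delta_h+\delta_d)\approx0$. The same bound holds with $\langle D\rangle$ in place of $D$. The case $B=\Pi$ proves the last claim of the lemma.

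On color $c$ we have $\xi_i-\sigma_i^{a_c}=\alpha(1-n_i)$, whose modulus is $D_i$. We may thus replace each $r_i$ by $\tilde r_i=\xi_i-\langle\xi_i\rangle$, working from right to left and using (i). This leaves a matrix $\tilde W(\xi)=\Pi\tilde r_1B$. Here $B$ does not involve the $\xi_i$ of color 1, has rows of norm at most $\eta$, and has norm at most a fixed power of $\lambda$.

(iii) {\it The $\xi_i$ can be made independent.} Consider $\av\langle\tr(\tilde W^\dagger\tilde W)^p\rangle$ for fixed $p$. Polynomials are dense in $L^n(\rho)$ for every finite $n$. By H\"older's inequality for traces, $\Pi$ and $\ep'$ can be replaced by polynomials in $\ep$ with an arbitrarily small error. The trace is then a sum over closed walks of bounded length.

A closed walk of $2n$ steps has the weight $(4d)^{-n}$ and uses at most $n$ axes. Those that use fewer have total weight $O(1/d)$. The others have bounded total weight and run on a random $n$-cube. By factorization, the moment is unchanged if the $\xi_i$ are made independent for each record, with the same marginals. Since $\tilde W$ is bounded uniformly in $d$, this extends to continuous functions of $|\tilde W|$.

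(iv) {\it Large singular values are rare.} Condition on the colors other than 1. Then $\tilde W=\sum_i\tilde r_iA_i$, where $A_i=\Pi1_iB$ and $1_i$ projects on site $i$. We have
\[
\Big\|\sum A_iA_i^\dagger\Big\|\le2\eta^2,\qquad \Big\|\sum A_i^\dagger A_i\Big\|\le\Pi_{ii}\|B\|^2 .
\]
Both are bounded by some $v=O(\lambda^{-\infty})$. Independent Hermitian matrices satisfy $\mathbb E\Tr\exp\sum M_i\le\Tr\exp\sum\ln\mathbb Ee^{M_i}$~\cite{tropp}. Hoeffding's lemma gives $\ln\mathbb Ee^{\tilde r_iM}\le M^2/2$ for a fixed Hermitian $M$. Apply these facts to the Hermitian matrices with off-diagonal blocks $A_i/\sqrt v$ and $A_i^\dagger/\sqrt v$. The result is
\[
\av\langle\tr\cosh(|\tilde W|/\sqrt v)\rangle\le2\sqrt e .
\]
The projector on $|\tilde W|>2\lambda^2\sqrt v$ therefore has a mean $\tr$ of order $e^{-2\lambda^2}$ at most. Equation~(\ref{cpauli}) now gives
\[
\|\tilde W\Phi^\alpha\|^2\le4\lambda^4v\,\delta_h+\|\tilde W\|^2\,O(e^{-2\lambda^2})\approx0 .\qquad\square
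\]

\paragraph*{Results.}
The first result is that the larger of the two energy scales determines the free energy.

\medskip\noindent{\bf Theorem 1.} {\it As $\max\{g(\lambda),\varphi\}\to0$, uniformly in $U$, $T\ge0$ and $\lambda\le U/2$,}
\begin{equation}
\Omega=-[1+o(1)]\max\{g(\lambda),\varphi\}.
\end{equation}

To describe the magnetic order, classify wavevectors by $X(\mathbf q)=d^{-1}\sum_k\cos q_k$, as in Refs.~\cite{mh,fj}. Let $C(\mathbf q)=|\Lambda|^{-1}\sum_{jl}e^{i\mathbf q\cdot(j-l)}\langle\sg_j\cdot\sg_l\rangle$ be the structure factor. Let $\nu$ be the measure on $[-1,1]$ that puts the weight $C(\mathbf q)/|\Lambda|$ at $X(\mathbf q)$ for each $\mathbf q$. Uncorrelated spins contribute at $X=0$, ferromagnetic order at $X=1$, and N\'eel order at $X=-1$. The incommensurate phases of Ref.~\cite{fj} have $-1<X<0$.

\medskip\noindent{\bf Theorem 2.} {\it Define
\begin{equation}
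\delta_F=2\varphi\sqrt{\ln(1/\varphi)} .
\label{deltaF}
\end{equation}
Consider equilibrium states with $U\to\infty$, $T\to0$ and $\delta\to0$, such that $T/T_N$ and $\delta/\delta_F$ have limits in $[0,\infty]$. Put $x=\lim\min(1,\delta/\delta_F)$. Then $\nu$ converges weakly to the measure with the weights
\begin{equation}
x\ \text{ at }X=1,\qquad(1-x)m_0^2\ \text{ at }X=-1,
\end{equation}
and the rest of its total weight $3$ at $X=0$. In particular, the nearest-neighbor correlation $\langle\sg_i\cdot\sg_j\rangle$ tends to $x-(1-x)m_0^2$.}

\medskip
This is the lever rule for a saturated ferromagnet of doping $\delta_F$ and an undoped insulator. The insulator is antiferromagnetic for $T<T_N$ and paramagnetic for $T>T_N$. No incommensurate weight remains. At $T=0$, Eq.~(\ref{deltaF}) gives $\delta_F\simeq\sqrt{\ln U}/U$. For $T\ge T_N$ it says that the ferromagnet fills the lattice below the temperature
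\begin{equation}
T_F\simeq\frac1{\ln2}\bigg[\frac{\delta}{2\sqrt{\ln(1/\delta)}}-\frac1{4U}\bigg].
\end{equation}

{\it Upper bound.}
The fully polarized Fermi sea has $F=-g(\lambda)$. For the insulator, draw independent Ising spins with mean $\pm m_0$ on the two sublattices. For each spin direction, let $Q$ project on the sites with that spin, and let $Q'=1-Q$. Fill the range of $e^LQe^{-L}$ with electrons of that spin, where $L=(Q\ep Q'-Q'\ep Q)/U$. The resulting Slater determinant is half filled.

The mean of $\tr Q\ep Q'\ep$ is $v_0=(1+m_0^2)/8$. Expand in $L$; the remainders are controlled by the bounded moments of $\ep$. The mean kinetic energy per site is $-4v_0/U+O(U^{-2})$. The density of electrons whose spin is opposite to the one drawn is $2v_0/U^2+O(U^{-3})$, and this bounds $\delta_d$. The energy per site is therefore at most $-T_N(1+m_0^2)/2+O(U^{-2})$.

A measurement of $n_{i\uparrow}$ recovers the drawn spin with mean error probability $O(U^{-2})$. By the inequalities of Holevo and Fano, the mixture of these determinants has entropy at least $s(m_0)-o(1)$ per site. Hence $\Omega\le-[1-o(1)]\varphi$.

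{\it The energy of the holes.}
The kinetic energy per hole is of order $\lambda$, while the phase boundary is decided by terms of order $1/\lambda$ per hole. The next estimate reaches this precision. Call a site {\it ferromagnetic} if $|\mm_i+\mb_i|>2-\kappa$. Here $\kappa\to0$ and $\kappa\sqrt{\ln\lambda}\to\infty$ as $\lambda\to\infty$. Let $\chi_i$ be the indicator of these sites, and put $x_\kappa=\av\chi_i$.

\medskip\noindent{\bf Lemma 3.} {\it As $\lambda\to\infty$, uniformly over factorized ensembles with $\delta\ge0$,}
\begin{equation}
E_h(\lambda)\ge-x_\kappa\,g-o(g).
\end{equation}

\noindent{\it Proof.} We may assume $E_h\le0$. Define
\begin{gather*}
\Psi=\Pi\Phi,\qquad\Xi=\Phi-2P\Psi,\qquad Z=\tfrac12\,\mathbf r\cdot\ta\,\Psi,\\
G=\tfrac12(1+\mm\cdot\ta),\qquad\bar G=\tfrac12(1+\mb\cdot\ta).
\end{gather*}
Both $G$ and $\bar G$ lie between 0 and 1. We also need the nonnegative numbers
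\begin{gather*}
w=\|\Psi\|^2,\qquad p=\ex{\Psi}{1-G},\qquad\bar p=\ex{\Psi}{1-\bar G},\\
z=\ex{Z}{\bar G}\le4w,\qquad\Delta=\tfrac12\|\Xi\|^2+p .
\end{gather*}

(i) {\it The basic inequality.} Lemma 2 gives $4\ex{\Psi}{P}\approx2(w-p)$. Since $\langle\Phi|P\Psi\rangle=w$, expanding $\|\Xi\|^2$ gives
\begin{equation}
\delta_h\approx w+\Delta .
\label{weight}
\end{equation}
Thus at most half of the weight of $\Phi$ lies in the tail. Apart from the negligible vector $D\Psi/2$,
\begin{equation}
\Phi=\Psi+Z+\Upsilon,\qquad\Upsilon=\Xi-(1-G)\Psi,\qquad\|\Upsilon\|^2\le3\Delta .
\label{split}
\end{equation}
We have $\ep'\Psi=0$ and $P\Xi=\Xi$. Lemma 2 gives $\langle Z|\ep'(1-G)|\Psi\rangle\approx0$. It also gives $\ex{Z}{\ep'}\approx0$, because $\ep'$ has no diagonal. Therefore
\begin{equation}
\ex{\Phi}{\ep'}\lesssim\tfrac3{10}\lambda\Delta+2\sqrt{2\Delta}\,\|P\ep'Z\|\le\tfrac12\lambda\Delta+\frac{10}{\lambda}\|P\ep'Z\|^2 .
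\label{bulk}
\end{equation}

Next, $\|P\ep'Z\|^2\le\frac14\ex{Z}{\ep'(1+\sg\cdot\ta)\ep'}$. By Lemma 2 with $k=2$ and $3$, only the terms in which both $Z$'s sit on the same site survive. They equal
\[
\tfrac14\sum_{ij}(\ep'_{ij})^2\,\ex{Z_j}{1+\sg_i\cdot\ta}.
\]
The rows of $\ep'-\ep$ have norm $O(\lambda^{-\infty})$, so $\ep'$ can be replaced by $\ep$ here. The sum over $i$ then produces $\frac12(1+\bar{\sg}_j\cdot\ta)$, where $\bar{\sg}_j$ is the average spin of the neighbors of $j$. The variance of $\bar{\sg}_j$ vanishes by factorization. Its commutator with the bounded operator that creates $|\Lambda|^{1/2}Z_j$ from $\psi$ is $O(d^{-1/2})$. Hence $\bar{\sg}_j$ can be replaced by $\mb_j$, and $\|P\ep'Z\|^2\lesssim z/4$.

Since $\ep\le\ep'+\Pi\ep$, Eqs.~(\ref{weight}) and (\ref{bulk}) give
\begin{equation}
E_h\gtrsim\tfrac12\lambda\Delta+\ex{\Psi}{\lambda-\ep}-3z/\lambda .
\label{basic}
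\end{equation}

(ii) {\it Orders of magnitude.} Insert $z\le4w$ and $E_h\le0$, and use Eq.~(\ref{pauli}):
\[
\tfrac12\lambda\Delta+w/\lambda\lesssim\ex{\Psi}{\ep-\lambda+13/\lambda}\le2g(\lambda-13/\lambda)=O(g).
\]
Together with Eqs.~(\ref{weight}) and (\ref{basic}), this yields
\begin{equation}
\delta_h=O(\lambda g),\qquad\Delta=O(g/\lambda),\qquad\ex{\Psi}{(\lambda-\ep)_+}=O(g).
\label{apriori}
\end{equation}

(iii) {\it The neighbors of a hole are aligned.} Let $\Pi_1$ project on $\ep>\lambda_1=\lambda-(\ln\lambda)/\lambda$. By Eq.~(\ref{apriori}), $\|\Psi-\Pi_1\Phi\|^2=O(\lambda g/\ln\lambda)$. For the matrix $N^a=\Pi_1(m^a-\bar m^a)\Pi_1$,
\[
\tr(N^a)^2=\sum_{\mathbf q}|m^a_{\mathbf q}|^2[1-X(\mathbf q)]^2\,\mathrm{Prob}_{\mathbf k}\big(\ep_{\mathbf k}>\lambda_1,\ \ep_{\mathbf k+\mathbf q}>\lambda_1\big),
\]
where the Fourier coefficients obey $\sum_{\mathbf q}|m^a_{\mathbf q}|^2\le1$.

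For uniform $\mathbf k$, the variable $(\ep_{\mathbf k}+\ep_{\mathbf k+\mathbf q})/2$ is a sum of independent centered terms of size at most $d^{-1/2}$. Its variance is $(1+X)/4$. By Bernstein's inequality, the probability is at most
\[
e^{-2\lambda_1^2/(1+X)}\le e^{-\lambda_1^2}\,e^{-\lambda_1^2(1-X)/2}
\]
as $d\to\infty$, uniformly in $\mathbf q$. Hence $\tr(N^a)^2=O(\lambda^{-4}e^{-\lambda_1^2})=O(g)$, and Eq.~(\ref{pauli}) gives $\|N^a\Phi\|^2=O(g)$. It follows that
\begin{equation}
\bar p=p+\tfrac12\ex{\Psi}{(\mm-\mb)\cdot\ta}=O\big(\lambda g/\sqrt{\ln\lambda}\big).
\label{pbar}
\end{equation}

(iv) {\it The last term of Eq.~(\ref{basic}) is small.} By Eq.~(\ref{unpol}), $\ex{\Phi}{\bar G}=\delta_h$. Hence
\[
\|\bar G^{1/2}(\Phi-\Psi)\|^2=\delta_h-w-\bar p+2\,\mathrm{Re}\langle\Phi|1-\bar G|\Psi\rangle\lesssim\Delta+2\sqrt{2\delta_h\bar p}=o(\lambda g).
\]
Equation~(\ref{split}) then gives $z=o(\lambda g)$, and Eq.~(\ref{basic}) becomes
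\[
E_h\ge-\ex{\Phi}{(\ep-\lambda)_+}-o(g).
\]

(v) {\it Only ferromagnetic sites contribute.} The definition of $\chi$ gives $p+\bar p\ge\frac\kappa2\|(1-\chi)\Psi\|^2$. Since $\Phi=2P\Psi+\Xi$, Eqs.~(\ref{apriori}) and (\ref{pbar}) imply $\|(1-\chi)\Phi\|^2=o(\lambda g)$.

By Eq.~(\ref{pauli}), the expectation of $(\ep-\lambda)_+$ in $\chi\Phi$ is at most $(x_\kappa+\delta_h)g$. Its expectation in $(1-\chi)\Phi$ is at most
\[
(u/\lambda)\|(1-\chi)\Phi\|^2+2g(\lambda+u/\lambda)
\]
for any $u>0$. This is $o(g)$ if $u\to\infty$ slowly enough. The Schwarz inequality bounds the cross term by $o(g)$. $\square$

\medskip
{\it Lower bound.}
Suppose that $g\to0$ and $g\ge c\varphi$ for a fixed $c>0$. Then $\lambda^2=O(\ln U)$, and both $T$ and $T_N$ are $O(g)$.

Write $c_{i\sigma}=h_{i\sigma}^\dagger+e_{i\sigma}$, where $e_{i\sigma}=c_{i\sigma}n_{i,-\sigma}$. The kinetic energy has three parts. The hopping of holes is contained in $E_h$. The hopping of doubly occupied sites contributes at least $-2\sqrt U\delta_d-2g(\sqrt U)$ per site, by the analog of Eq.~(\ref{pauli}) for $e$. Here $g(\sqrt U)=o(g)$. The third part is $\sum_i(\Gamma_i+\Gamma_i^\dagger)$, with
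\[
\Gamma_i=\sum_\sigma e^\dagger_{i\sigma}b^\dagger_{i\sigma},\qquad b_{i\sigma}=\sum_j\ep_{ij}h_{j\sigma}.
\]
Put $U'=U-\lambda-2\sqrt U\simeq U$. Since $\Gamma_i=n_i^d\Gamma_i$, completing the square gives
\[
U'n_i^d+\Gamma_i+\Gamma_i^\dagger\ge-\Gamma_i^\dagger\Gamma_i/U' .
\]
Anticommuting $b$ and $b^\dagger$, we find
\[
\Gamma_i^\dagger\Gamma_i=\sum_j\ep_{ij}^2\Big[\frac{(1-D_i)(1-D_j)-\sg_i\cdot\sg_j}2+(1-D_i)n_j^h\Big]-\sum_{\sigma\sigma'}e_{i\sigma}e^\dagger_{i\sigma'}b^\dagger_{i\sigma'}b_{i\sigma}.
\]
The average of the last sum has modulus at most $2\ex{\Phi}{\ep^2}$. This is at most $16\lambda^2\delta_h+o(1)$, by Eq.~(\ref{pauli}) applied to the part $|\ep|>2\lambda$. Factorization therefore gives
\[
\av\langle\Gamma_i^\dagger\Gamma_i\rangle\le\tfrac14(1-\av\mm_i\cdot\mb_i)+O(\lambda^2\delta_h)+o(1).
\]

The entropy is at most the sum of the site entropies. The charge distribution at a site has entropy at most $\lambda\langle D_i\rangle+2e^{-\lambda}$, by the Gibbs variational principle. The spin adds at most $s(|\mm_i|)$.

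The errors proportional to $\delta_h$ add up to $O(\lambda^2/U+T\lambda)\,\delta_h$. They amount to a shift of $\lambda$ in $E_h$ by $o(1/\lambda)$, which changes $g$ by $o(g)$. Finally, $\av|\mb_i|^2\le\av|\mm_i|^2$ implies $\av\mm_i\cdot\mb_i\ge\av(\frac12|\mm_i+\mb_i|^2-|\mm_i|^2)$. Lemma 3 now gives
\begin{gather}
F\ge\av f_i-x_\kappa g-o(g),\label{master}\\
f_i=\frac{T_N}4|\mm_i+\mb_i|^2-\frac{T_N}2(1+|\mm_i|^2)-Ts(|\mm_i|).\nonumber
\end{gather}
Every site has $f_i\ge-\varphi$, and a ferromagnetic site has $f_i\ge-o(\varphi)$. Thus
\begin{equation}
F\ge-x_\kappa g-(1-x_\kappa)\varphi-o(g).
\label{lever}
\end{equation}
By Lemma 1, this proves Theorem 1 for $g\ge\varphi/2$. If $g<\varphi/2$, lower $\lambda$ until $g=\varphi/2$, keeping the state fixed. This cannot raise $F$, because $\delta\ge0$, so $\Omega\ge-\varphi-o(\varphi)$. Theorem 1 is proved.

{\it Magnetic order.}
Take a sequence of states as in Theorem 2. The function $\Omega(\lambda)$ is concave with slope $\delta$. If $\lambda$ stayed below a large constant $\lambda_0$, Theorem 1 would give $\delta\ge\Omega(\lambda_0+1)-\Omega(\lambda_0)\ge g(\lambda_0)/2$, contrary to $\delta\to0$. Hence $\lambda\to\infty$.

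Lower $\lambda$ as above if necessary, and apply Lemma 1. We then have $g\ge\varphi/2$ and $F=-\max\{g,\varphi\}+o(g)$. Pass to a subsequence on which $x_\kappa$ converges and $g/\varphi\to\zeta\in[\frac12,\infty]$. Equation~(\ref{lever}) must be an equality up to $o(g)$. In particular, $x_\kappa\to0$ if $\zeta<1$, and $x_\kappa\to1$ if $\zeta>1$.

Now apply Eq.~(\ref{lever}) to the same ensemble, with the same $\kappa$, at $\lambda+u/\lambda$. Its free energy there is $F+u\delta/\lambda$, so
\[
u\delta/\lambda\ge x_\kappa g\,(1-e^{-2u})-o(g)
\]
for every fixed real $u$. Letting $u\to0$ from both sides gives $\delta=2\lambda g\,[x_\kappa+o(1)]$. Since $\lambda\simeq\sqrt{\ln(1/g)}$, we obtain $\delta/\delta_F\to\zeta\lim x_\kappa$. In each of the cases $\zeta<1$, $\zeta=1$ and $\zeta>1$, this means $x_\kappa\to x$.

On the ferromagnetic sites, $|\mm_i|\to1$ and $\mb_i-\mm_i\to0$. If $x<1$, then $\zeta\le1$, and Eq.~(\ref{master}) forces $\av(1-\chi_i)(f_i+\varphi)=o(\varphi)$. On the other sites, therefore, $|\mm_i|\to m_0$ in the mean. If the limit of $m_0$ is positive, then $T_N$ is of order $\varphi$, and also $\mb_i+\mm_i\to0$ on these sites.

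Let $\nu_m$ be defined like $\nu$, with the record average of $\mm_j\cdot\mm_l$ in place of $\langle\sg_j\cdot\sg_l\rangle$. Its moments of orders 0, 1 and 2 are $\av|\mm_i|^2$, $\av\mm_i\cdot\mb_i$ and $\av|\mb_i|^2$. The moments of orders 0 and 2 both tend to $x+(1-x)m_0^2$, so the limit of $\nu_m$ is supported on $X=\pm1$. The first moment tends to $x-(1-x)m_0^2$, which fixes the two weights.

For $n\ge1$, the $n$th moment of $\nu$ is the spin correlation between opposite corners of a random $n$-cube. By factorization it equals that of $\nu_m$. The two measures thus differ only at $X=0$. The total weight of $\nu$ is $3(1-\delta-2\delta_d)$. It tends to 3, because $F\le0$ and the bounded kinetic energy force $\delta_d=O(1/U)$. Theorem 2 is proved.

\paragraph*{Comparison to Simulation.}
The incommensurate transitions of Ref.~\cite{fj} occur at moderate coupling and doping, for example at $U=4$ and $\delta=0.175$. They lie outside the asymptotic regime, as does the value $U\approx1.5$--$1.9$ assigned there to chromium. Theorem 2 shows that incommensurate order of finite weight does not continue into the strong-coupling region near half filling. It also shows that ferromagnetism at positive temperature for arbitrarily large $U$ is a real property of the model, as Refs.~\cite{opk,knk} found numerically. The dependence of the band tail on the spin background is familiar from the exact single-hole spectra~\cite{msv}.

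Of the three possibilities in Ref.~\cite{zpb}, the direct transition is the one realized asymptotically. The phases exchange stability at $g(\lambda)=\varphi$, and the doping rises from $o(\delta_F)$ to $\delta_F$ within an interval $o(1/\lambda)$ of the chemical potential. Reference~\cite{zpb} found an almost saturated homogeneous ferromagnet at $U=50$ and $\delta=0.017$. Equation~(\ref{deltaF}) gives $\delta_F\approx0.04$ at this coupling, which suggests that this solution lies inside the two-phase region. The comparison is only indicative, since the expansion parameter is logarithmic in $U$.

\paragraph*{Conclusion.}
The free energy and spin correlations of the infinite-dimensional hypercubic Hubbard model have been determined along every path toward $U=\infty$, $T=0$ and half filling. They are those of a Weiss insulator mixed with a saturated ferromagnet, with the phase boundary (\ref{deltaF}).

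The statements are asymptotic, with $d\to\infty$ taken first. They do not prove an exact discontinuity at fixed $U$, or long-range order at fixed $d$. They leave room for a vanishing density of reversed spins, which is expected on this lattice~\cite{fazekas}, and for incommensurate order of vanishing weight. They also do not fix the shape of the domains, since a modulation along $o(d)$ axes does not change $X$. The argument uses the Gaussian tail and does not apply to the Bethe lattice. How the incommensurate phase of intermediate coupling ends as $U$ grows remains to be determined.

\begin{thebibliography}{99}
\bibitem{nagaoka} Y. Nagaoka, Phys. Rev. {\bf 147}, 392 (1966).
\bibitem{mv} W. Metzner and D. Vollhardt, Phys. Rev. Lett. {\bf 62}, 324 (1989).
\bibitem{fj} J. K. Freericks and M. Jarrell, Phys. Rev. Lett. {\bf 74}, 186 (1995).
\bibitem{vd} P. G. J. van Dongen, Phys. Rev. Lett. {\bf 74}, 182 (1995); Phys. Rev. B {\bf 54}, 1584 (1996).
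\bibitem{opk} Th. Obermeier, Th. Pruschke, and J. Keller, Phys. Rev. B {\bf 56}, R8479 (1997).
\bibitem{zpb} R. Zitzler, Th. Pruschke, and R. Bulla, Eur. Phys. J. B {\bf 27}, 473 (2002); cond-mat/0201145, Figs.~9 and 11.
\bibitem{knk} Y. Kamogawa, J. Nasu, and A. Koga, Phys. Rev. B {\bf 99}, 235107 (2019); arXiv:1904.01724.
\bibitem{visscher} P. B. Visscher, Phys. Rev. B {\bf 10}, 943 (1974).
\bibitem{ekl} V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. {\bf 64}, 475 (1990).
\bibitem{carlson} E. W. Carlson, S. A. Kivelson, Z. Nussinov, and V. J. Emery, Phys. Rev. B {\bf 57}, 14704 (1998); cond-mat/9709112.
\bibitem{ms} A. Mishra and A. Senthilkumar, arXiv:2612.23527.
\bibitem{pinning} A. Montanari, Eur. Trans. Telecommun. {\bf 19}, 385 (2008); P. Raghavendra and N. Tan, in {\it Proceedings of SODA 2012}. For quantum states see F. G. S. L. Brand\~ao and A. W. Harrow, Commun. Math. Phys. {\bf 342}, 47 (2016). For regularization by random sampling see Y. Ishigami, arXiv:math/0612838.
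\bibitem{rw} T. C. Ribeiro and X.-G. Wen, Phys. Rev. Lett. {\bf 95}, 057001 (2005).
\bibitem{tropp} J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012), Lemma 3.4.
\bibitem{mh} E. M\"uller-Hartmann, Z. Phys. B {\bf 74}, 507 (1989).
\bibitem{msv} W. Metzner, P. Schmit, and D. Vollhardt, Phys. Rev. B {\bf 45}, 2237 (1992); K. A. Hallberg, E. M\"uller-Hartmann, and C. A. Balseiro, cond-mat/9505145.
\bibitem{fazekas} P. Fazekas, B. Menge, and E. M\"uller-Hartmann, Z. Phys. B {\bf 78}, 69 (1990); G. S. Uhrig, Phys. Rev. Lett. {\bf 77}, 3629 (1996).
\end{thebibliography}

\end{document}
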